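\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Homoclinic points by a parity argument]{Homoclinic points for convex billiards by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xia and Zhang that all hyperbolic periodic points of a generic convex billiard have transversal homoclinic points. A count modulo two takes the place of prime ends, and no KAM theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q\subset\mathbb R^2$ be a convex table, by which we mean a domain bounded by a closed $C^r$ curve of positive curvature. The billiard map $F$ takes each reflection of a ray at $\partial Q$ to the next one. It is an area-preserving $C^{r-1}$ diffeomorphism of an open annulus $M$. This paper is about the homoclinic points of $F$ when the table is generic.

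For area-preserving maps of the sphere, the generic existence of homoclinic points is due to Robinson \cite{Rob} and Pixton \cite{Pix}, and for the torus to Oliveira \cite{Oli}. A billiard map cannot be perturbed locally in $M$. Dias Carneiro, Oliffson Kamphorst and Pinto-de-Carvalho \cite{DOP} showed that an existing intersection of invariant manifolds can still be made transversal by deforming the table. Xia and Zhang \cite{XZ} then showed that the intersections do exist.

\begin{thm}[\cite{XZ}]\label{main}
Let $3\le r\le\infty$. There is a residual set of $C^r$ convex tables for which
\begin{enumerate}
\item each periodic point is hyperbolic or elliptic;
\item for each hyperbolic periodic point $p$, each branch of $W^u(p)$ has a transversal intersection with each branch of $W^s(p)$.
\end{enumerate}
\end{thm}

Item (1) is older \cite{PS,DOP}. It is quoted in \cite{XZ}, and we quote it too. The difficulty in (2) is to show that the branches come back to $p$. The proof in \cite{XZ} follows Mather \cite{Mat} and Franks and Le Calvez \cite{FLC}. It uses the prime-end compactification of a complementary domain of a branch, and the lemma that an invariant continuum contains every branch that it meets. It also uses KAM theory twice: elliptic points are made Moser stable \cite{BG}, and the two ends of $M$ are cut off by Lazutkin's invariant curves \cite{Laz}. Zhang \cite{Zha} took a similar route for billiards on convex spheres. Oliveira and Contreras \cite{OC} later removed Moser stability from Mather's theorem by a finer study of prime ends.

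We use none of these tools. Our main step is an elementary proof of the following statement about a single table.

\begin{pro}\label{intro}
Let $Q$ be a $C^3$ convex table and let $f=F^n$. Assume that
\begin{enumerate}
\item[(a)] no fixed point of $f$ in $M$ has the eigenvalue $1$ or $-1$;
\item[(b)] if a stable and an unstable branch of hyperbolic fixed points of $f$ meet, then they have a transversal intersection.
\end{enumerate}
Then each $f$-invariant branch of a hyperbolic fixed point $p$ accumulates on $p$ through both adjacent quadrants.
\end{pro}

The idea is as follows. If a branch avoids an adjacent quadrant, then one side of the branch faces an invariant open disk. By preservation of area, a crosscut of this disk that is disjoint from its image has either both ends or no end on that side. In a suitable cell decomposition of the sphere, such ends therefore come in pairs along the boundary of every cell, except that one is left over on the cell containing $p$. This is impossible, since each edge belongs to two cells.

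The closest earlier result is \cite[Theorem 1.2]{OC}. It holds on all compact orientable surfaces, and in place of (b) it only asks that the branch not be a saddle connection. It requires the fixed points in the closure of the branch to be nondegenerate, which the two ends of $M$ are not. Our area argument goes back to Cartwright and Littlewood \cite{CL}, small loops in a linearizing chart are used as in \cite{FLC,XZ}, and the double counting is modeled on Sperner's lemma. The final passage from recurrence to intersection is the known one \cite{Oli,XZ}.

\section{Preliminary}

We first fix coordinates and recall why (a) and (b) are generic. Then we describe the fixed points of $F^n$.

\subsection{Tables and billiard maps}

Parametrize $\partial Q$ by the angle $\theta$ of the outer normal. A table is given by its support function $h\in C^r(S^1)$, and its radius of curvature is $R=h+h''>0$. We use the $C^r$ topology on support functions. Let $\varphi\in(0,\pi)$ be the angle from the positive tangent to the outgoing ray. Then $M=S^1\times(0,\pi)$, and $F$ preserves the finite measure $R\sin\varphi\,d\theta\,d\varphi$.

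Write $F(\theta,\varphi)=(\theta_1,\varphi_1)$, lifted so that $\theta_1=\theta+\varphi+\varphi_1$. Let $l$ be the length of the chord, $d=R(\theta)\sin\varphi$ and $d_1=R(\theta_1)\sin\varphi_1$. The derivative is given by the standard formula (see \cite{DOP})
\begin{equation}\label{DF}
DF=\frac1{d_1}\begin{pmatrix}l-d&l\\ l-d-d_1&l-d_1\end{pmatrix}.
\end{equation}
In the coordinates $(J,J')=(-d\,\delta\theta,\ \delta\theta+\delta\varphi)$ on tangent vectors, it becomes
\begin{equation}\label{jacobi}
DF=-\begin{pmatrix}1&0\\-2/d_1&1\end{pmatrix}\begin{pmatrix}1&l\\0&1\end{pmatrix}.
\end{equation}

\subsection{Known generic properties}

We quote the following form of item (1).

\medskip
\noindent{\bf Petkov--Stojanov Theorem} \cite{PS}.
{\it For a residual set of $C^\infty$ tables, no periodic orbit has a root of unity as an eigenvalue.}
\medskip

The next statement is essentially in \cite{DOP}; see also \cite{Don}. We recall the proof because we need it branch by branch.

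\begin{pro}\label{generic}
For each $n$, the $C^r$ tables satisfying {\rm(a)} and {\rm(b)} contain an open dense set. Under {\rm(a)}, $F^n$ has finitely many fixed points.
\end{pro}

\begin{proof}
The exterior angles of a closed polygon add up to at least $2\pi$. So the orbit of any fixed point of $F^n$ meets the compact set $\{\pi/n\le\varphi\le\pi-\pi/n\}$. By the implicit function theorem, (a) is an open condition, under which the fixed points are finite in number and move continuously with the table. It is dense by the theorem above, since smooth tables are dense.

Near a table satisfying (a), follow one stable and one unstable branch. The set $T$ of tables for which they have a transversal intersection is open. We show that a table for which they are tangent at some point $z$ lies in $\overline T$. This suffices, because $\overline T\setminus T$ is nowhere dense and there are finitely many pairs of branches.

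Let $P$ be the finite set of $\theta$-coordinates of the two periodic orbits. By \eqref{DF}, $DF$ takes no vertical direction to a vertical one. So at some point of the periodic orbit that attracts $z$, the stable direction is not vertical. Replace $z$ by a forward iterate very close to that point, and write $F^jz=(\theta_j,\varphi_j)$. Then $\theta_0\notin P$, and the common tangent vector $v_0$ at $z$ has $J(v_0)\ne0$. Since $\theta_j$ approaches $P$ as $j\to\pm\infty$, the set $E=\{j:\theta_j=\theta_0\text{ in }S^1\}$ is finite, and a small closed interval around $\theta_0$ avoids $P$ and all the other $\theta_j$.

Take a smooth function $\psi$ supported in this interval, with $\psi=\psi'=0$ and $\psi''=1$ at $\theta_0$, and replace $h$ by $h+t\psi$. This changes neither the orbit of $z$ nor the map near the two periodic orbits, and it adds $t$ to $R(\theta_0)$. So the entry $-2/d_1$ in \eqref{jacobi} increases by $c_jt+O(t^2)$, with $c_j>0$, on arrival at $F^jz$ for each $j\in E$. Let $v_j=DF^jv_0$, and let $v^t_j$ be the orbit of the perturbed derivative that equals $v_j$ for very negative $j$. For a fixed large $k$, the vectors $v_k$ and $v_k^t$ are tangent to the new stable and unstable manifolds, respectively. All the matrices have determinant one, so
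\[
\det(v_k,v^t_k)=t\sum_{j\in E}c_jJ(v_j)^2+O(t^2).
\]
This is nonzero for small $t\neq0$.
\end{proof}

\subsection{Saddles and vortices}

Let $f$ be a homeomorphism of $S^2$. A set $A$ is \emph{free} if $fA\cap A=\emptyset$. A \emph{small loop} around a point is the boundary of a small closed topological disk with that point in its interior.

A fixed point $q$ is a \emph{saddle} if $f(x,y)=(\lambda x,y/\lambda)$, with $|\lambda|>1$, in some continuous chart centered at $q$. After rescaling, this formula and its inverse hold on $[-1,1]^2$, and this square can be made as small in $S^2$ as we wish. The axes cut its interior into four open \emph{quadrants}. A \emph{branch} is the union of the $f^2$-iterates of an open half-axis. Branches contain no fixed points, and distinct unstable branches are disjoint. A set $X$ \emph{visits} a quadrant $V$ of $q$ if $q\in\overline{X\cap V}$.

We call a fixed point $q$ a \emph{vortex} if, for every invariant set $X\subset S^2\setminus\{q\}$ with $q\in\overline X$, there are arbitrarily small loops $\gamma$ around $q$ such that each component of $\gamma\setminus X$ is free. The maps $f$ and $f^{-1}$ have the same saddles and the same vortices.

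\begin{lem}\label{stair}
Suppose that in some polar coordinates $(\theta,\rho)$ around a fixed point $q$, the map $f$ has a lift with angular component $\Theta$ such that
\begin{enumerate}
\item[(i)] for small $\rho>0$, $\Theta$ is strictly increasing in $\theta$ and $0<\Theta-\theta<\pi$;
\item[(ii)] for each $\epsilon>0$, every orbit starting with $\rho>0$ small enough gains an angle of at least $2\pi$, and lies in $\{\rho<\epsilon\}$ before it does so.
\end{enumerate}
Then $q$ is a vortex.
\end{lem}

\begin{proof}
Take $z_0\in X$ close to $q$, and let $z_j=(\theta_j,\rho_j)$ be its lifted orbit. Let $k$ be the first index with $\theta_k\ge\theta_0+2\pi$. Join the points $z_0,\dots,z_{k-1}$ cyclically by a staircase: from $z_j$, follow the circle $\rho=\rho_j$ up to the angle $\tau=\min(\theta_{j+1},\theta_0+2\pi)$, and then move radially to the next point. This gives a small loop around $q$.

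On the open arc from $z_j$ to the next point, the angle lies in $(\tau-\pi,\tau]$. On its image, the angle lies in $(\tau,\tau+\pi)$. Indeed, (i) gives $\Theta>\theta_{j+1}\ge\tau$ on the circular part, $\Theta>\tau$ on the radial part, and $\Theta<\tau+\pi$ on both. So these arcs are free, and their endpoints are in $X$.
\end{proof}

Compactify $M$ to a sphere by adding one point, a \emph{pole}, at each end.

\begin{lem}\label{types}
Let $Q$ be a $C^3$ table satisfying {\rm(a)}. Then $f=F^n$ extends to a homeomorphism of $S^2$ whose fixed points are all saddles or vortices.
\end{lem}

\begin{proof}
Hyperbolic fixed points are saddles by the Hartman--Grobman theorem. At any other fixed point in $M$, choose linear coordinates in which $Df$ is a rotation by an angle $\alpha\in(0,\pi)$. As $\rho\to0$ we have $\Theta-\theta\to\alpha$, $\partial_\theta\Theta\to1$ and $(\rho\circ f)/\rho\to1$, uniformly in $\theta$. So Lemma \ref{stair} applies.

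At the pole $\varphi=0$ we take $\rho=\varphi$ and use an estimate in the spirit of \cite{Hal}. The displacement along a chord has no component normal to that chord, so
\[
\int_\theta^{\theta_1}R(\tau)\sin(\tau-\theta-\varphi)\,d\tau=0.
\]
Split the integral at $\theta+\varphi$. The mean value theorem gives $R(\xi)(1-\cos\varphi)=R(\xi')(1-\cos\varphi_1)$ for some $\xi,\xi'\in[\theta,\theta_1]$. Hence, with $C=\max|R'/R|$,
\begin{equation}\label{drift}
\left|\log\frac{1-\cos\varphi_1}{1-\cos\varphi}\right|\le C(\theta_1-\theta).
\end{equation}
As $\varphi\to0$, this gives first $\varphi_1\to0$ and then $\varphi_1/\varphi\to1$, uniformly in $\theta$. So $F$ extends by fixing the pole. Also $d_1/d\to1$ and $l/d\to2$, so that $DF\to\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ by \eqref{DF}. This proves (i) for $F^n$.

Now sum \eqref{drift} along an orbit. As long as the gain in angle is less than $2\pi$, the quantity $1-\cos\varphi$ stays within a factor $e^{2\pi C}$ of its initial value. Each step gains more than $\varphi$, so (ii) holds. The other pole is treated by reflecting the table.
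\end{proof}

\section{Recurrence of branches}

In this section $f$ is a homeomorphism of $S^2$ that preserves a finite measure $\mu$, positive on nonempty open sets. We assume:
\begin{enumerate}
\item[(H1)] $f$ has finitely many fixed points, each a saddle or a vortex;
\item[(H2)] if a stable and an unstable branch meet, then each of them visits both quadrants adjacent to the other.
\end{enumerate}

\begin{pro}\label{recurrent}
Every $f$-invariant branch visits both quadrants adjacent to it.
\end{pro}

We argue by contradiction. The hypotheses also hold for $f^{-1}$. So we may assume that the branch $L$ starts along the positive $x$-axis of a saddle $p$ with $\lambda>1$, and does not visit the first quadrant $V$. Shrink the squares of all saddles so that every quadrant not visited by $L$ is disjoint from $L$, and hence from $\overline L$. We call these quadrants \emph{empty}.

Let $U$ be the component of $S^2\setminus\overline L$ that contains $V$. It is invariant because $fV$ meets $V$. It is homeomorphic to the plane because $\overline L$ is compact and connected. A \emph{crosscut} is an open arc $c\subset U$ each of whose two ends converges to a point of $\partial U$; the two points may coincide. By the Jordan curve theorem in the one-point compactification of $U$, the set $U\setminus c$ has two components, and $c$ lies in the boundary of both.

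Let $I=(0,1)\times\{0\}$ in the chart at $p$. An end of $c$ is \emph{positive} if, for some $k\ge0$, the corresponding end of $f^{-k}c$ converges to a point of $I$ from inside $V$. The same then holds for all larger $k$. Thus a positive end is one that lands on $L$ from the side of $V$. A crosscut is \emph{odd} if exactly one of its ends is positive.

\begin{lem}\label{area}
A free crosscut is not odd.
\end{lem}

\begin{proof}
Suppose that $c$ is free and odd. Replacing $c$ by a backward iterate, we may assume that its positive end converges from $V$ to $a=(t,0)$, with $0<t<1/\lambda$. The other end is not positive, so $c\cap V$ accumulates on no other point of $I$. Hence for $x\in(0,1)\setminus\{t\}$, all points of $V$ close to $(x,0)$ lie in one component of $U\setminus c$. This component is locally constant in $x$. Call it $D_-$ for $x<t$ and $D_+$ for $x>t$.

By the Schoenflies theorem, $a$ has a neighborhood whose part in $V$ is a half-disk cut in two by $c$. One half lies in $D_-$ and the other in $D_+$. Both components of $U\setminus c$ accumulate on each point of $c$, so $D_-\ne D_+$. Looking near $(x,0)$ with $x<t/\lambda$, and with $t<x<1/\lambda$, we see that
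\[
fD_-\cap D_-\ne\emptyset,\qquad fD_+\cap D_+\ne\emptyset.
\]

Since $c$ is free, $fc$ lies in one of $D_\pm$. Let $D$ be the other one. The connected set $D\cup c$ avoids $fc$ and meets the component $fD$ of $U\setminus fc$. So $D\cup c\subset fD$. As $fD$ is open and contains $c$, it also contains a nonempty open set on the other side of $c$. Then $\mu(fD)>\mu(D)$, a contradiction.
\end{proof}

If a Jordan curve $\gamma$ is not contained in $U$, then the components of $\gamma\cap U$ are crosscuts. We call them the crosscuts of $\gamma$. A curve contained in $U$ has none.

\begin{lem}\label{loops}
Each fixed point $q\ne p$ has arbitrarily small loops with no odd crosscut. The point $p$ has arbitrarily small loops with exactly one.
\end{lem}

\begin{proof}
If $q\notin\overline L$, take a loop that avoids $\overline L$. If $q\in\overline L$ is a vortex, apply the definition with $X=L$, and then Lemma \ref{area}.

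Let $q$ be a saddle. A half-axis adjacent to a quadrant visited by $L$ contains points of $\overline L$ arbitrarily close to $q$. To see this, fix a small $\eta>0$ and take points of $L$ in that quadrant tending to $q$. Apply even powers of $f$ or $f^{-1}$ to bring the modulus of their coordinate along the half-axis into $[\eta/\lambda^2,\eta]$. The other coordinate tends to zero, so a subsequence converges to a point of the half-axis.

Choose points $z_1,\dots,z_4$ close to $q$, one in each quadrant, with $z_i\in L$ if that quadrant is visited. Then choose $w_i$ on the half-axis between $z_{i-1}$ and $z_i$ (indices mod $4$), closer to $q$ than the projections of these two points to that half-axis. Take $w_i\in\overline L$ if one of the two adjacent quadrants is visited. Let $\gamma$ be the four-pointed star $w_1z_1w_2z_2w_3z_3w_4z_4$, drawn with straight segments in the chart.

Both $|x|$ and $|y|$ increase as we move from $w_i$ to $z_{i-1}$ or to $z_i$. So the function $xy$ is strictly monotone along the broken line $z_{i-1}w_iz_i$. Since $f$ preserves $xy$ and fixes no point of $\gamma$, these four broken lines are free. By Lemma \ref{area}, a crosscut of $\gamma$ that contains no $z_i$ is not odd.

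Consider now the crosscuts that contain some $z_i$. The quadrant of such a $z_i$ is empty. A crosscut cannot end inside an empty quadrant, and it cannot pass through a point $w_j$ into a visited one. So each end of these crosscuts converges to some $w_j$ from an empty quadrant. Suppose that the end is positive, so that $w_j\in L$. By (H2), $w_j$ is not on a stable half-axis. It is therefore on an unstable branch, which must be $L$ itself. Thus $q=p$, and the end is the one that reaches $w_1\in I$ from $V$. Conversely, when $q=p$ the crosscut through $z_1\in V$ does have this end. So these crosscuts have no positive end if $q\ne p$, and exactly one in total if $q=p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recurrent}]
Surround the fixed points by disjoint closed disks whose boundaries are given by Lemma \ref{loops}. Removing their interiors leaves a compact surface that contains no fixed point. Triangulate it so finely that every closed triangle is free. The triangles and the disks are the \emph{cells} of a decomposition of $S^2$, in which every edge is free and belongs to exactly two cells.

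By Lemmas \ref{area} and \ref{loops}, the boundaries of all the cells together have exactly one odd crosscut. It is not free, so it contains a vertex. Let $N$ be the number of positive ends of crosscuts that contain a vertex, summed over the boundaries of all cells. Then $N$ is odd.

Let $v\in U$ be a vertex and $e$ an edge at $v$. Call the pair $(v,e)$ \emph{marked} if $e$, followed from $v$, leaves $U$, and its first exit is a positive end. On the boundary of a given cell, each end of a crosscut that contains a vertex is determined by the last vertex before that end and the edge leading from it to the end. So the ends counted for this cell correspond one-to-one to the marked pairs whose edge belongs to the cell. Each edge belongs to two cells, so $N$ is twice the number of marked pairs. This is a contradiction.
\end{proof}

\section{Homoclinic points for generic tables}

\begin{proof}[Proof of Proposition \ref{intro}]
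Extend $f=F^n$ to $S^2$. It preserves a finite measure that is positive on nonempty open sets, and (H1) holds by Proposition \ref{generic} and Lemma \ref{types}. Suppose that an unstable branch $L$ meets a stable branch $K$ of a hyperbolic fixed point $q$. By (b) they cross transversally at some point $z$. For large $k$, the branch $L$ crosses the half-axis of $K$ at $f^{2k}z$, and these points tend to $q$. So $L$ visits both quadrants adjacent to $K$. Backward iteration gives the same statement with $L$ and $K$ exchanged. Thus (H2) holds, and Proposition \ref{recurrent} applies.
\end{proof}

It remains to repeat the closing argument of \cite{Oli,XZ}.

\begin{lem}\label{close}
Let $p$ be a saddle with $\lambda>1$ of a homeomorphism of $S^2$. If an unstable branch $L$ and a stable branch $K$ of $p$ both visit the quadrant between them, then $L\cap K\ne\emptyset$.
\end{lem}

\begin{proof}
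Suppose that $L\cap K=\emptyset$. We may assume that the quadrant is the first one. Both branches meet
\[
S=\{(x,y):0<x\le1,\ 0<y\le1,\ xy\le\lambda^{-2}\}.
\]
Beyond an initial segment that avoids $S$, the branch $L$ does not meet $\overline S\setminus S$. So it has a first point $u=(x,y)$ in $S$. The earlier point $f^{-1}u=(x/\lambda,\lambda y)$ is not in $S$, and hence $y>1/\lambda>x$. In the same way $K$ has a first point $v$ in $S$, and $v$ lies below the diagonal.

The straight segments $(p,u]$ and $(p,v]$ are disjoint and lie in $S$. Therefore
\[
C_u=L[p,u]\cup[u,p]\quad\text{and}\quad C_s=K[p,v]\cup[v,p]
\]
are Jordan curves that meet only at $p$. Their four arcs leave $p$ in the cyclic order $L$, $[p,v]$, $[p,u]$, $K$. So the connected set $C_s\setminus\{p\}$ has points on both sides of $C_u$ without meeting it, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
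By Proposition \ref{generic}, the tables that satisfy (a) and (b) for every $n$ form a residual set. For such a table, (a) gives item (1). Let $p$ be a hyperbolic point of period $m$, and put $f=F^{2m}$, so that all four branches of $p$ are invariant. Any unstable branch and any stable branch of $p$ bound a common quadrant. Both visit it by Proposition \ref{intro}, so they meet by Lemma \ref{close}. By (b), they have a transversal intersection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L. Bunimovich and A. Grigo, \emph{Focusing components in typical chaotic billiards should be absolutely focusing}, Comm. Math. Phys. \textbf{293} (2010), 127--143.

\bibitem{CL} M. L. Cartwright and J. E. Littlewood, \emph{Some fixed point theorems}, Ann. of Math. (2) \textbf{54} (1951), 1--37.

\bibitem{DOP} M. J. Dias Carneiro, S. Oliffson Kamphorst and S. Pinto-de-Carvalho, \emph{Periodic orbits of generic oval billiards}, Nonlinearity \textbf{20} (2007), 2453--2462; arXiv:0705.0948.

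\bibitem{Don} V. Donnay, \emph{Creating transverse homoclinic connections in planar billiards}, J. Math. Sci. \textbf{128} (2005), 2747--2753.

\bibitem{FLC} J. Franks and P. Le Calvez, \emph{Regions of instability for non-twist maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 111--141.

\bibitem{Hal} B. Halpern, \emph{Strange billiard tables}, Trans. Amer. Math. Soc. \textbf{232} (1977), 297--305.

\bibitem{Laz} V. F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. \textbf{7} (1973), 185--214.

\bibitem{Mat} J. Mather, \emph{Invariant subsets for area preserving homeomorphisms of surfaces}, Adv. Math. Suppl. Stud. \textbf{7B}, Academic Press, 1981, 531--562.

\bibitem{Oli} F. Oliveira, \emph{On the generic existence of homoclinic points}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 567--595.

\bibitem{OC} F. Oliveira and G. Contreras, \emph{No elliptic points from fixed prime ends}, arXiv:2205.14768.

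\bibitem{PS} V. Petkov and L. Stojanov, \emph{Spectrum of the Poincar\'e map for periodic reflecting rays in generic domains}, Math. Z. \textbf{194} (1987), 505--518.

\bibitem{Pix} D. Pixton, \emph{Planar homoclinic points}, J. Differential Equations \textbf{44} (1982), 365--382.

\bibitem{Rob} C. Robinson, \emph{Closing stable and unstable manifolds on the two sphere}, Proc. Amer. Math. Soc. \textbf{41} (1973), 299--303.

\bibitem{XZ} Z. Xia and P. Zhang, \emph{Homoclinic points for convex billiards}, Nonlinearity \textbf{27} (2014), 1181--1192; arXiv:1310.5279.

\bibitem{Zha} P. Zhang, \emph{Convex billiards on convex spheres}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 793--816.

\end{thebibliography}

\end{document}
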